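\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\divs}{c_0\setminus\ell^1}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gp}{\mathfrak p}
\newcommand{\rest}{{\restriction}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On isomorphisms between algebras of divergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model in which every complete homomorphism between the
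completions of two quotients of $\Pw$ by $F_\sigma$ ideals is locally given by
a closed relation. In this model the completions have continuum many
isomorphism types, although they all have distributivity number $\gc$. The
algebra of absolutely divergent series has the same distributivity number, and
neither it nor the completion of $\Pw/\fin$ embeds completely into the other,
even locally.

Under Martin's axiom all these algebras are isomorphic. Fuchino, Mildenberger,
Shelah and Vojt\'a\v s \cite{FMSV} separated the last two by making their
distributivity numbers different.
\end{abstract}

\maketitle

\section{Introduction}

A divergent series of nonnegative terms can be thinned out by decreasing its
terms or by omitting some of them. Each way gives a $\sigma$-closed forcing
notion, and hence a complete Boolean algebra. Other notions of divergence, such
as unboundedness of the sums over prescribed blocks, give further algebras. How
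much does such an algebra remember of the series from which it came?

\smallskip

It may remember nothing. Vojt\'a\v s \cite{Vo} proved from
$\gp=\mathrm{cf}(\gc)$ that $(\divs,\le^*)$ and $\Pw/\fin$ have isomorphic
completions. Under CH all quotients by $F_\sigma$ ideals are isomorphic
\cite{JK}. Forcing axioms make many of these quotients non-isomorphic
\cite{Fa}, but the differences disappear on completion: if $\gp=\gc$, the usual
base tree argument identifies each completion with that of the tree
$\gc^{<\gc}$. See \cite{BDH} for base trees in this generality.

\smallskip

Fuchino, Mildenberger, Shelah and Vojt\'a\v s \cite{FMSV} showed that the two
algebras in Vojt\'a\v s' theorem differ in the Mathias model. Their invariant is
the distributivity number $\gh$, which also underlies the related results in
\cite{BH,Dow,ShSp}. This leaves the general isomorphism problem open. Can the
algebras differ when their $\gh$-numbers agree? How many of them can there be?
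Which isomorphisms cannot be destroyed?

\smallskip

We approach these questions by proving a lifting theorem for the completions.
For isomorphisms of the uncompleted Borel quotients, a consistent lifting theorem
is due to Farah and Shelah \cite{FaSh}. An isomorphism of completions need not
respect the quotients, and it can be patched together along any maximal
antichain. So only a local statement is possible, and we shall obtain one.
(Stepr\=ans \cite{St} found many different completions among the quotients by
co-analytic ideals. His quotients add reals, whereas ours do not.)

\smallskip

The algebras in question are the following. All ideals are proper and contain the
finite sets.

\smallskip

{\bf 1. The algebra $\D$ of divergent series.} This is the completion of the
separative quotient of $(\divs,\le^*)$, the nonnegative null sequences with
infinite sum under eventual dominance.

\smallskip

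{\bf 2. The algebras $\B(I)$} for $F_\sigma$ ideals $I$. Here $\B(I)$ is the
completion of $\Pw/I$. We write $I^+=\Pw\setminus I$, and $[X]$ for the class of
$X$. The ideal is \emph{nowhere tall} if every member of $I^+$ has an infinite
subset all of whose infinite subsets are in $I^+$.

\smallskip

{\bf 3. The algebras $\B(I_K)$ of unbounded block sums}, a special case of the
preceding. Let $K=\langle K_n\mid n\in\omega\rangle$ be a strictly increasing
sequence of positive integers. Divide $\omega$ into consecutive intervals $T_n$
of length $(n+1)K_n$, and consider the divergent series whose terms on $T_n$
equal $1/K_n$. Its subseries with bounded block sums form the ideal
\[
 I_K=\Bigl\{X\subseteq\omega\Bigm|\sup_n|X\cap T_n|/K_n<\infty\Bigr\}.
\]
These are versions of the linear growth ideal; see \cite{BM}. We put
$d_n(K,K')=\min_m|\log K_n-\log K'_m|$.

\smallskip

Two complete algebras $B,B'$ are \emph{somewhere isomorphic} if
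$B\rest a\cong B'\rest a'$ for some nonzero $a,a'$. We say that $B'$ \emph{embeds
somewhere} into $B$ if some such $B'\rest a'$ embeds completely into some such
$B\rest a$.

\begin{maintheorem}
Over a model of {\rm CH} there is a cardinal preserving $\aleph_2$-stage countable
support iteration that forces $\gc=\aleph_2$ together with the following.
\begin{enumerate}
\item[(a)] The algebra $\D$ and all the algebras $\B(I)$ have distributivity
number $\aleph_2$ below every nonzero element.
\item[(b)] Let $I,J$ be $F_\sigma$ ideals and let $e\colon\B(J)\to\B(I)$ be a
complete homomorphism. For densely many $p\in I^+$ there is a closed set
$C\subseteq\Pw^2$ such that for all $X\subseteq\omega$,
\[
 e([\omega\setminus X])\cdot[p]
 =\sum\{[q]\mid q\subseteq p,\ \exists m\ (q,X\setminus m)\in C\}.
\]
If $\B(I)$ and $\B(J)$ are somewhere isomorphic, then the same is true of the
algebras defined by these ideals in every further generic extension.
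\item[(c)] Neither of $\D$ and $\B(\fin)$ embeds somewhere into the other. For an
$F_\sigma$ ideal $J$, we have $\B(J)\cong\B(\fin)$ iff $J$ is nowhere tall. Every
complete endomorphism of $\B(\fin)$ is induced, below each of densely many $p$,
by an injection from $p$ to $\omega$.
\item[(d)] $\B(I_K)\cong\B(I_{K'})$ iff both $d_n(K,K')$ and $d_n(K',K)$ are
bounded. There are continuum many $F_\sigma$ ideals no two of whose algebras are
somewhere isomorphic.
\end{enumerate}
\end{maintheorem}

Thus the number of isomorphism types, which is one under Martin's axiom, can be
as large as the number of $F_\sigma$ ideals. Part (b) reduces the local
isomorphism problem to a question about closed relations. We do not answer that
question for all pairs. In particular, we do not determine the isomorphisms
among the algebras of summable ideals.

\smallskip

The closest predecessor of our method is the work of Shelah and Spinas
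\cite[2.3, 2.4]{ShSp} on the Ramsey ultrafilters that are diagonalized in the
Mathias iteration. For the Mathias model, the last assertion of (c) is implicit
there. Passing through a local projective definition is also the strategy of
\cite{FaSh}. Separating a $P$-point from an analytic set by an $F_\sigma$ set is
an idea of Hru\v s\'ak and Verner \cite{HV}. The counting argument for (d)
adapts the random partitions of \cite{FMSV}. For recent results on monotone
projections between Ramsey spaces, see \cite{UY}.

\smallskip

{\bf Notation:} Stronger conditions are smaller, and names carry dots. Sets are
identified with their characteristic functions. In a product of finite lattices,
$\le$, $\wedge$ and $\vee$ are taken coordinatewise, and $\le^*$ allows finitely
many exceptions. The element $x\rest A$ agrees with $x$ on $A$ and is $0$
elsewhere. An element is \emph{finite} if its support is finite. A set is
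\emph{hereditary} if it is downward closed under $\le$.

\section{Divergence orders and their ultrafilters}

We shall compare the algebras through the ultrafilters that they add. The next
definition lets us treat all of them at once.

\begin{definition}
Let $\Omega=\prod_{i\in\omega}\{0,\dots,\ell_i\}$, where $\ell_i\in\omega$. Let
$\varphi$ be a monotone function from the finite elements of $\Omega$ to
$[0,\infty)$ such that $\varphi(0)=0$ and
$\varphi(t)\le\varphi(t\rest A)+\varphi(t\rest(\omega\setminus A))$ for all $t$
and $A$. Put $\varphi(p)=\sup_m\varphi(p\rest m)$ for $p\in\Omega$. If
\[
 P=\{p\in\Omega\mid\varphi(p)=\infty\}
\]
is nonempty, we call $(P,\le^*)$ a \emph{divergence order}. We identify it with a
real coding $\langle\ell_i\rangle$ and $\varphi$.
\end{definition}

By Mazur's theorem \cite{Maz}, every $F_\sigma$ ideal $I$ consists of the sets
on which some lower semicontinuous submeasure is finite. So $(I^+,\subseteq^*)$
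is a divergence order, with all $\ell_i=1$. Its completion is $\B(I)$.

For $b\in\divs$ with positive terms, let $P_b$ be given by $\ell_i=2^i$ and
$\varphi(p)=\sum_i2^{-i}p(i)b_i$. The map
$p\mapsto\langle2^{-i}p(i)b_i\rangle$ embeds $P_b$ densely below $b$, because
rounding down loses only a convergent series. So $P_b$ has completion
$\D\rest b$. Every member of $\divs$ is below such a $b$.

\smallskip

A divergence order $P$ is closed under finite changes, and $p,q$ are compatible
iff $p\wedge q\in P$. It is $\sigma$-closed: given a decreasing sequence
$\langle p_n\rangle$, take the join of finite elements
$t_n\le p_0\wedge\dots\wedge p_n$ with $\varphi(t_n)\ge n$. In particular it adds
no reals. A generic filter $G$ determines the nonprincipal ultrafilter
\[
 U_G=\{A\subseteq\omega\mid\text{$A$ contains the support of some $p\in G$}\}.
\]
For $P=I^+$ we have $U_G=G$. Every countable subset of $G$ has a lower bound in
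$G$, so $U_G$ is a $P$-point.

A nonprincipal ultrafilter is a \emph{$P_{\aleph_2}$-point} if any $\aleph_1$ of
its members have a pseudo-intersection in it. If $P$ is
$\aleph_1$-distributive, then any $\aleph_1$ members of $G$ have a lower bound in
$G$. Hence we have the following.

\begin{fact}\label{Ppoint}
If $P$ is $\aleph_1$-distributive, then $U_G$ is a $P_{\aleph_2}$-point in every
extension that contains $G$ and has no new $\omega_1$-sequences of reals.
\end{fact}

Two nonprincipal ultrafilters $U,H$ are \emph{nearly coherent} if $f(U)=f'(H)$ for
some finite-to-one $f,f'$. This is an equivalence relation \cite{Bl}. A
finite-to-one image of a selective ultrafilter is also its image under a
permutation. This gives the next fact.

\begin{fact}\label{selective}
A selective ultrafilter that is nearly coherent with $H$ is a finite-to-one image
of $H$. If $H$ is selective too, it is the image of $H$ under a permutation.
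\end{fact}

The following notion expresses that an ultrafilter is computed from $G$ in a
simple way. We view $\Omega\times\Pw$ as a product of finite lattices indexed by
$\omega$.

\begin{definition}
Let $G$ be generic for a divergence order, and let $H$ be a nonprincipal
ultrafilter in the extension. A closed hereditary set
$C\subseteq\Omega\times\Pw$ is \emph{large} if for every $X\notin H$ there are
$q\in G$ and $m\in\omega$ with $(q,X\setminus m)\in C$. It \emph{reads} $H$ if it
is large and disjoint from $G\times H$.
\end{definition}

If $C$ reads $H$, then
\begin{equation}\label{read}
 X\notin H\quad\Longleftrightarrow\quad
 \exists q\in G\ \exists m\ \ (q,X\setminus m)\in C.
\end{equation}
Closed sets, and countable sequences of them, are coded by reals. So they belong
to the model over which $G$ is generic.

\section{Reading ultrafilters; the iteration}

Parts (a) and (b) of the Main Theorem will follow quickly from the next theorem.
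It is the only property of the model that the later sections use.

\begin{theorem}\label{model}
Every model $V$ of {\rm CH} has a cardinal preserving extension $V_*$, by an
$\aleph_2$-stage countable support iteration, in which $\gc=\aleph_2$ and every
divergence order $P$ has these properties:
\begin{enumerate}
\item[(a)] $P$ is $\aleph_1$-distributive;
\item[(b)] $P$ forces that every $P_{\aleph_2}$-point is read by a closed set.
\end{enumerate}
\end{theorem}

\noindent\emph{Beginning of proof.}
We iterate the sum $Q$ of the Mathias forcings of all divergence orders. Apart
from a largest element, its conditions are the triples $(P,n,p)$, where $P$ is a
divergence order, $n\in\omega$ and $p\in P$. Conditions with different $P$ are
incompatible, and
\[
 (P,m,q)\le(P,n,p)\quad\text{iff}\quad m\ge n,\ q\le p,\ q\rest n=p\rest n.
\]
The order and compatibility are arithmetical relations.

A generic filter chooses one $P$ and adds $g\in P$, the join of the stems
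$p\rest n$. We call $g$, labelled with $P$, the generic real. It \emph{obeys}
$(P,n,p)$ if its label is $P$, $g\le p$ and $g\rest n=p\rest n$; it always obeys
the largest element. By density, the generic filter consists of the conditions
that $g$ obeys. Also $g$ is $\le^*$ some member of each dense subset of $P$ from
the ground model.

A \emph{candidate} is a countable transitive model of
$\mathrm{ZFC}^-+{}$``$\Pw$ exists''.

\begin{lemma}\label{onestep}
Let $N$ be a candidate and $(P,n,p)\in Q^N$. Let $F\subseteq P^N$ be generic over
$N$ with $p\in F$. Suppose that $(P,n,q)\le(P,n,p)$ and that $q$ is a
$\le^*$-lower bound of $F$. Then $(P,n,q)$ forces that the members of $Q^N$ obeyed
by $g$ form a generic filter over $N$.
\end{lemma}

\begin{proof}
Since compatibility is absolute, it suffices to show that each dense set
$D\subseteq Q^N$ in $N$ is predense below $(P,n,q)$. Put
\[
 Z=\{(k,p'\rest k)\mid(P,k,p')\in D,\ p'\in F\}.
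\]
This is a real of $N[F]$. So it belongs to $N$, and some $p^*\in F$ forces over
$N$ that the displayed set equals $Z$.

The following holds in $N$: for every $r\in P$ with $r\le^*p^*$ and every $m$,
there is $(k,t)\in Z$ with $k\ge m$, $t\rest m=r\rest m$ and $t\le r$. Indeed,
take $(P,k,p')\in D$ below $(P,m,r)$. Then $p'$ extends $p^*$ and forces itself
into the generic filter, so $(k,p'\rest k)\in Z$. The statement is $\Pi^1_1$,
and hence it is true in the universe.

Now let $(P,m,r)\le(P,n,q)$. Choose $(k,t)$ as above, with a witness $p'\in F$.
Since $r\le^*p'$, the triple $(P,k,p'\wedge r)$ is a common extension of
$(P,m,r)$ and $(P,k,p')\in D$.
\end{proof}

Such $F$ and $q$ always exist, by $\sigma$-closure. In particular $Q$ is proper.
Let $\langle\M_\alpha\mid\alpha\le\omega_2\rangle$ be the countable support
iteration of $Q$. Let $\Gamma$ be generic for $\M_{\omega_2}$, with generic reals
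$\bar g=\langle g_\alpha\mid\alpha<\omega_2\rangle$. Write $V_*=V[\Gamma]$, and
$V_\alpha$ for the intermediate extensions.

We use the standard facts about iterations of proper forcings of size $\gc$ over
a model of CH; see \cite[Chapter III]{Sh} and \cite[\S5]{Ba}. The iteration is
proper and has the $\aleph_2$-c.c. For $\alpha<\omega_2$, CH holds in $V_\alpha$,
and $V_*$ is an extension of $V_\alpha$ by $\M_{\omega_2}$ as defined there. No
new reals appear at stages of uncountable cofinality, and $\gc=\aleph_2$ in
$V_*$.

We also have, for $v\in\M_{\omega_2}$,
\begin{equation}\label{obey}
 v\in\Gamma\quad\text{iff}\quad
 \text{$g_\zeta$ obeys the value of $v(\zeta)$ for all $\zeta\in\operatorname{supp}v$}.
\end{equation}
To see this, suppose that $w$ forces the right side. Then each $w\rest\zeta$
forces that $w(\zeta)$ and $v(\zeta)$ are compatible, and names for common
extensions form a condition below $w$ and $v$.

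The same holds for iterations of any length, so the generic reals determine the
generic filter. Suppose that $N$ is a candidate in which $\M_\delta$ exists. We
call a sequence $x$ of length $\eta\le\delta$ \emph{generic over $N$} if it is the
sequence of generic reals of an $N$-generic filter on $\M_\eta^N$. This filter is
denoted by $\Gamma_N(x)$. The next lemma is a form of the iteration lemma for
Souslin proper forcing; compare \cite{JS} and \cite[3.1]{ShSp}.

\begin{lemma}\label{iterate}
Let $N,\delta$ be as above and $u\in\M_\delta^N$. Let $j\colon\delta\to\omega_2$
be strictly increasing with $j(0)=0$. Suppose that $w_0\in Q$ forces that $g$ is
generic over $N$ and obeys $u(0)$. Then some $w\in\M_{\omega_2}$ with $w(0)=w_0$
forces that $\bar g\circ j$ is generic over $N$ and that
$u\in\Gamma_N(\bar g\circ j)$.
\end{lemma}

\begin{proof}
For $\eta\le\delta$ put $\gamma(\eta)=\sup\{j(\zeta)+1\mid\zeta<\eta\}$ and
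$x_\eta=\langle g_{j(\zeta)}\mid\zeta<\eta\rangle$. We prove the following by
induction on $\eta$.
\begin{quote}
Let $\xi\le\eta$, let $w\in\M_{\gamma(\xi)}$, and let $\dot u$ be an
$\M_{\gamma(\xi)}$-name for a member of $\M_\eta^N$. Suppose $w$ forces that
$x_\xi$ is generic over $N$ and $\dot u\rest\xi\in\Gamma_N(x_\xi)$. Then some
$w'\in\M_{\gamma(\eta)}$ with $w'\rest\gamma(\xi)=w$ forces that $x_\eta$ is
generic over $N$ and $\dot u\in\Gamma_N(x_\eta)$.
\end{quote}
Assume $\xi<\eta$. If $\eta=\zeta+1$, first apply the induction hypothesis to
$\zeta$, and use trivial conditions on $[\gamma(\zeta),j(\zeta))$. At $j(\zeta)$
use a name for a condition given by Lemma~\ref{onestep} for the candidate
$N[x_\zeta]$, below the value of $\dot u(\zeta)$.

If $\eta$ is a limit, choose $\xi=\xi_0<\xi_1<\cdots$ cofinal in $\eta$, and list
the dense subsets of $\M_\eta^N$ in $N$ as $\langle D_l\mid l\in\omega\rangle$.
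We construct $w^l\in\M_{\gamma(\xi_l)}$ and $\M_{\gamma(\xi_l)}$-names
$\dot u_l$, with $w^0=w$, $\dot u_{-1}=\dot u$ and
$w^{l+1}\rest\gamma(\xi_l)=w^l$, such that $w^l$ forces
\[
 \dot u_l\le\dot u_{l-1},\qquad\dot u_l\in D_l,\qquad
 \dot u_l\rest\xi_l\in\Gamma_N(x_{\xi_l}).
\]
The genericity of $x_{\xi_l}$ provides $\dot u_l$, and then the induction
hypothesis provides $w^{l+1}$. The union $w'$ of the $w^l$ forces that the
$\dot u_l$ generate an $N$-generic filter. Its restriction to $\xi_l$ is contained
in $\Gamma_N(x_{\xi_l})$, and so is equal to it. Thus $w'$ is as required.

The lemma is the case $\xi=1$, $\eta=\delta$.
\end{proof}

We can now show that a name for an ultrafilter which the iteration diagonalizes
is locally definable. No definability is assumed of $R$ in the next lemma, which
will be applied in a model $V_\alpha$.

\begin{lemma}\label{definable}
Let $P$ be a divergence order and $R\subseteq P\times\Pw$. Let
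$r\in\M_{\omega_2}$ with $r(0)=(P,n,p)$, and let $\dot z$ be a name for a subset
of $\omega$. Suppose that $r$ forces
\begin{equation}\label{diag}
 \text{$\dot z$ is infinite, and $\dot z\subseteq^*Y$ whenever $(q,Y)\in R$ and
 $g_0\le^*q$.}
\end{equation}
Then there are $p^*\le p$ in $P$ and a $\mathbf\Sigma^1_2$ set
$A\subseteq P\times\Pw$ such that:
\begin{enumerate}
\item[(i)] if $(q,X)\in A$, then no $q'\le^*q$ has $(q',X)\in R$;
\item[(ii)] if $q\le^*p^*$ and $(q,\omega\setminus X)\in R$, then some $q'\le^*q$
has $(q',X)\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable $M_0\prec H(\theta)$, with $\theta$ large, containing $r$,
$\dot z$ and the iteration. Let $N_0$ be its transitive collapse, and write
$\hat v$ for the image of $v\in M_0$. Let $j_0\colon\delta_0\to M_0\cap\omega_2$ be
the increasing enumeration. Choose an $M_0$-generic $r^*\le r$, and write
$r^*(0)=(P,n^*,p^*)$.

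First we note that in any extension by $\M_{\omega_2}$ in which
$\bar g\circ j_0$ is generic over $N_0$,
\begin{equation}\label{pullback}
 v\in M_0\cap\M_{\omega_2}\text{ and }\hat v\in\Gamma_{N_0}(\bar g\circ j_0)
 \quad\Longrightarrow\quad v\in\Gamma.
\end{equation}
This is proved for $v\in\M_\xi$ by induction on $\xi\in M_0\cap(\omega_2+1)$.
Every $\zeta\in\operatorname{supp}v$ is in $M_0$. Each digit of the real named by
$\hat v(\hat\zeta)$ is decided by a member of
$\Gamma_{N_0}(\bar g\circ j_0)$ of length $\hat\zeta$, whose preimage is in
$\Gamma$ by induction. So $v(\zeta)$ and $\hat v(\hat\zeta)$ have the same value,
which $g_\zeta$ obeys. Now apply \eqref{obey}. It also follows from
\eqref{pullback} that $\dot z$ and its collapse $\hat z$ have the same value.

\smallskip

Put $(q,X)\in A$ iff $q\in P$ and there are a candidate $N$ containing $N_0$ and
$X$, objects $\delta,i,u\in N$, and a set $F$, with the following properties.
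\begin{enumerate}
\item $i\colon\delta_0\to\delta$ is strictly increasing, and there is a strictly
increasing $j\colon\delta\to\omega_2$ with $j\circ i=j_0$.
\item In $N$, the condition $u\in\M_\delta$ forces that $\bar g\circ i$ is generic
over $N_0$, that its filter contains $\hat r$, and that the value of $\hat z$
under this filter has finite intersection with $X$.
\item $u(0)$ has the form $(P,n',p')$, the set $F$ is an $N$-generic filter on
$P^N$ containing $p'$, and $q$ is a $\le^*$-lower bound of $F$.
\end{enumerate}
This definition is $\mathbf\Sigma^1_2$. Only the existence of $j$ needs comment.
For $\xi\le\delta_0$, let the $\xi$th gap of $i$ consist of the ordinals below
$i(\xi)$ and above all $i(\zeta)$, $\zeta<\xi$, where $i(\delta_0)=\delta$. Define
the gaps of $j_0$ similarly, with $j_0(\delta_0)=\omega_2$. Then $j$ exists iff no
gap of $i$ is longer than the corresponding gap of $j_0$. The uncountable gaps of
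$j_0$ impose no restriction, and one real parameter codes the lengths of the
others. So the definition asserts the existence of a real that codes a
well-founded structure and satisfies an analytic condition.

\smallskip

For (i), suppose that $(q,X)\in A$, $q'\le^*q$ and $(q',X)\in R$. A finite change
$q''$ of $q'$ satisfies $(P,n',q'')\le u(0)$. Note that $j(0)=0$, because
$j_0(0)=0$. By Lemmas \ref{onestep} and \ref{iterate}, some $w$ with
$w(0)=(P,n',q'')$ forces that $\bar g\circ j$ is generic over $N$ with $u$ in its
filter. By (2) and \eqref{pullback}, $w$ forces that $r\in\Gamma$ and that
$\dot z\cap X$ is finite. It also forces $g_0\le^*q'$. This contradicts
\eqref{diag}.

For (ii), take a finite change $q_1$ of $q$ with $(P,n^*,q_1)\le r^*(0)$. Let
$r_1$ be $r^*$ with this first coordinate. It forces that $\bar g\circ j_0$ is
generic over $N_0$, that $\hat r$ is in its filter, and, by \eqref{diag}, that the
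value of $\hat z$ has finite intersection with $X$. Take a countable
$M_1\prec H(\theta)$ containing $M_0$, $r_1$ and $X$. Let $N$ be its collapse, and
let $\delta,i,u$ be the images of $\omega_2,j_0,r_1$. The inverse of the collapse
witnesses (1), and (2) holds by elementarity. Finally choose an $N$-generic
$F\ni q_1$ and a lower bound $q'\in P$ of $F$.
\end{proof}

To pass from $\mathbf\Sigma^1_2$ sets to closed sets we use the theorem of
Kechris, Louveau and Woodin \cite[21.22]{Ke}. It concerns an analytic set $A$ and
an arbitrary set $\mathcal F$ disjoint from it, in a Polish space. Either some
$F_\sigma$ superset of $A$ is disjoint from $\mathcal F$, or there is a Cantor set
$Z\subseteq A\cup\mathcal F$ in which $Z\cap\mathcal F$ is countable and dense. We
exclude the second case by the argument that non-meagre $P$-filters are
hereditarily Baire \cite{Mar}.

\begin{lemma}\label{separate}
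Work in an extension by a generic filter $G$ on a divergence order, and let $H$
be a $P$-point. Every analytic subset of $\Omega\times\Pw$ disjoint from
$G\times H$ is covered by countably many closed hereditary sets disjoint from
$G\times H$.
\end{lemma}

\begin{proof}
The set $\mathcal F=G\times H$ is upward closed under $\le^*$, and the downward
closure of a compact set is compact. So it suffices to show that there is no
Cantor set $Z$ in which $Z\cap\mathcal F=\{x_l\mid l\in\omega\}$ is dense. Suppose
that there is one, and take $x\in\mathcal F$ with $x\le^*x_l$ for all $l$.

For each $m$ and each $\sigma\in\{y\rest m\mid y\in Z\}$, choose
$x_{m,\sigma}\in Z\cap\mathcal F$ different from $x_0,\dots,x_m$, with
$x_{m,\sigma}\rest m=\sigma$. Choose $h(m)>m$ such that each $x_{m,\sigma}$ differs
from each of $x_0,\dots,x_m$ below $h(m)$, and is $\ge x$ from $h(m)$ on. Put
$m_0=0$ and $m_{k+1}=h(m_k)$.

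For some residue class $E$ modulo $3$, the set $W=\bigcup_{k\in E}[m_k,m_{k+1})$
belongs to neither $U_G$ nor $H$. Then $x\rest(\omega\setminus W)\in\mathcal F$.
Recursively construct $y\in Z$ that agrees with $x_{m_k,\,y\rest m_k}$ below
$m_{k+3}$ for every $k\in E$. Then $y\ge^*x\rest(\omega\setminus W)$, so
$y\in\mathcal F$. But $y$ differs from every $x_l$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{model}]
In $V_*$, fix $P$ and $p_0\in P$. By density, every unbounded subset of $\omega_2$
from $V$ contains arbitrarily large $\alpha$ such that $g_\alpha$ obeys
$(P,0,p_0)$.

(a) Let $D_\nu$, $\nu<\omega_1$, be open dense in $P$. By the usual
L\"owenheim--Skolem argument there is a club in $V$ such that, for its members
$\alpha$ of cofinality $\omega_1$, each $D_\nu\cap V_\alpha$ belongs to $V_\alpha$
and is dense there. Choose such an $\alpha$ with $g_\alpha$ obeying $(P,0,p_0)$.
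Then $g_\alpha\le p_0$ lies in every $D_\nu$.

(b) Suppose that $p_0$ forces $\dot H$ to be a $P_{\aleph_2}$-point. Put
\[
 R=\{(q,Y)\mid q\le^*p_0,\ q\Vdash Y\in\dot H\}.
\]
In the same way we find $\alpha$ such that $P,p_0,R\cap V_\alpha\in V_\alpha$, the
real $g_\alpha$ obeys $(P,0,p_0)$, and
\begin{equation}\label{elementary}
 \bigl(H(\omega_1)^{V_\alpha},\in,R\cap V_\alpha\bigr)\prec
 \bigl(H(\omega_1)^{V_*},\in,R\bigr).
\end{equation}
There are at most $\aleph_1$ sets $Y$ such that $(q,Y)\in R\cap V_\alpha$ for some
$q\ge^*g_\alpha$. The condition $g_\alpha\in P$ forces all of them into $\dot H$.
As $P$ adds no reals, they have an infinite pseudo-intersection $z\in V_*$.

So the hypothesis of Lemma~\ref{definable} holds in $V_\alpha$ for
$R\cap V_\alpha$ and a condition $r$ with $r(0)\le(P,0,p_0)$. We obtain
$p^*\le p_0$ and $A$. By \eqref{elementary}, clauses (i) and (ii) hold in $V_*$ for
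$R$ and for the set, again called $A$, with the same $\mathbf\Sigma^1_2$
definition.

Let $G\ni p^*$ be $P$-generic over $V_*$, and work in $V_*[G]$. By (i), $A$ is
disjoint from $G\times H$. By (ii) and genericity, for every $X\notin H$ there is
$q\in G$ with $(q,X)\in A$. Being $\mathbf\Sigma^1_2$, the set $A$ is a union of
$\aleph_1$ Borel sets. By Lemma~\ref{separate} it is covered by closed hereditary
sets $C_\nu$, $\nu<\omega_1$, all disjoint from $G\times H$.

Suppose that no $C_\nu$ is large, as witnessed by $X_\nu\notin H$. Choose
$X\notin H$ almost containing every $X_\nu$. Then $(q,X)\in C_\nu$ for some
$q\in G$ and some $\nu$, and so $(q,X_\nu\setminus m)\in C_\nu$ for some $m$. This
is a contradiction. Hence some $C_\nu$ reads $H$.
\end{proof}

From now on the ground model is $V_*$.

\begin{proof}[Proof of (a) and (b) of the Main Theorem]
Every condition has two extensions with disjoint supports. So the $\gc$ open dense
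sets that decide the statements $X\in U_G$ have empty intersection. Together with
Theorem~\ref{model}(a), this proves (a).

Given $e$ as in (b) and a generic $G\subseteq I^+$, let $H$ consist of the sets $Y$
with $[q]\le e([Y])$ for some $q\in G$. Then $H$ is generic for $J^+$, so it is a
$P_{\aleph_2}$-point by Fact~\ref{Ppoint}. Thus densely many $p$ force that some
particular $C$ reads it. Taking Boolean values in \eqref{read} gives the formula
in (b).

Now let $e$ be an isomorphism from $\B(I)\rest a$ onto $\B(J)\rest a'$. Choose $p$
with $[p]\le a$ forcing that $C$ reads the corresponding generic filter on $J^+$.
Then choose $p'$ with $[p']\le e([p])$ forcing that $C'$ reads the corresponding
generic filter on $I^+$. For $q\in I^+$ and $Y\in J^+$ write $q\to Y$ if
$q\subseteq^*p$ and $(q\setminus m,(\omega\setminus Y)\setminus m)\in C$ for some
$m$. Define $Y\to q$ in the same way from $p'$ and $C'$. Consider the nonempty
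open sets
\[
 O=\{q\in I^+\mid q\to p'\},\qquad O'=\{Y\in J^+\mid Y\subseteq^*p'\}.
\]
Arrows are preserved when their source is decreased or their target is increased
modulo $\fin$. By \eqref{read} we have:
\begin{enumerate}
\item each member of $O$ or $O'$ is the target of an arrow from the other set;
\item if $s\to s'\to s''$, then $s\setminus s''$ is in the ideal on the side of
$s$.
\end{enumerate}
These statements are $\mathbf\Pi^1_2$, so they hold in every generic extension.
There, order the disjoint union of $O$ and $O'$ by the transitive closure of the
arrows and of $\subseteq^*$ on each part. By (1), both parts are dense. By (2), the
induced order on each part lies between $\subseteq^*$ and inclusion modulo the
ideal, so it has the original separative quotient. Hence $O$ and $O'$ have
isomorphic completions.
\end{proof}

\section{Distinguishing the algebras; $\Pw/\fin$ and $\divs$}

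In this section we turn a closed reading into finite combinatorics and prove part
(c). In the first two lemmas we work in the extension by a generic filter $G$ on a
divergence order, and $H$ is a $P$-point read by $C$.

\begin{lemma}\label{glue}
There are large sets $C\supseteq E_0\supseteq E_1\supseteq\cdots$ with the
following property. If $\sigma_l\in E_{k_l}$ are finite, and the supports of
$\sigma_0,\dots,\sigma_{l-1}$ lie below $k_l$ for every $l$, then
$\bigvee_l\sigma_l\in C$.
\end{lemma}

\begin{proof}
For finite $\sigma$ put $C_\sigma=\{x\mid\sigma\vee x\in C\}$. Call $\sigma$
\emph{good} if $C_\sigma$ is large. The element $0$ is good, good elements lie in
$C$, and elements below good ones are good. For good $\sigma$ put
\[
 C'_\sigma=\{x\mid\sigma\vee(x\rest k)\text{ is good for all }k\}.
\]
This is a closed hereditary subset of $C$. We claim that it is large.

For each finite $\tau$ that is not good, let $X_\tau\notin H$ witness that
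$C_\tau$ is not large. Given $X\notin H$, take $X^*\notin H$ containing $X$ and
almost containing every $X_\tau$. There is $x=(q,X^*\setminus m)\in C_\sigma$ with
$q\in G$. For $\tau=\sigma\vee(x\rest k)$ we have $x\in C_\tau$. If $\tau$ were not
good, this would contradict the choice of $X_\tau$. So $x\in C'_\sigma$, which
proves the claim.

Let $E_k$ be the intersection of the sets $C'_\sigma$ over the finitely many good
$\sigma$ with support below $k$. Finite intersections of large sets are large. In
the situation of the lemma, each $\sigma_0\vee\dots\vee\sigma_l$ is good, by
induction. As $C$ is closed, the whole join is in $C$.
\end{proof}

\begin{lemma}\label{coherent}
$H$ is nearly coherent with $U_G$.
\end{lemma}

\begin{proof}
Fix $k$. The closed hereditary sets $\{X\mid(0,X\setminus m)\in E_k\}$,
$m\in\omega$, cover the ideal dual to $H$, which is not meagre. So one of them has
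nonempty interior, and therefore contains a cofinite set. There is also $q_k\in G$
with $(q_k,\emptyset)\in E_k$. Let $q\in G$ be a lower bound of all the $q_k$. We
can then choose $h(k)>k$ with
\[
 \bigl(0,[h(k),\infty)\bigr)\in E_k\quad\text{and}\quad
 \bigl(q\rest[h(k),\infty),\emptyset\bigr)\in E_k.
\]
Put $m_0=0$ and $m_{j+1}=h(m_j)$. Let $f$ have the value $j$ on $[m_j,m_{j+1})$.

Suppose that the lemma fails. Then $f(H)$ differs from $f(U_G)$ and from its
shifts by $\pm1$. So there are $A\in f(U_G)$ and $B\in f(H)$, neither containing
$0$, with $|a-b|\ge2$ for all $a\in A$ and $b\in B$. Consider
\[
 x=\bigl(q\rest f^{-1}[A],\,f^{-1}[B]\bigr)\in G\times H.
\]
Each maximal interval of $A\cup B$ is finite and is contained in $A$ or in $B$. If
it begins at $j+1$, then the corresponding piece of $x$ belongs to $E_{m_j}$, and
all earlier pieces have support below $m_j$. Lemma~\ref{glue} gives $x\in C$, a
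contradiction.
\end{proof}

More can be said for \emph{fragmented} ideals in the sense of \cite{HRZ}. These
have the form
\[
 I=\{X\mid\sup_n\varphi_n(X\cap T_n)<\infty\},
\]
where the finite sets $T_n$ partition $\omega$ and $\varphi_n$ is a finite
submeasure on $T_n$. Examples are $I_K$, with $\varphi_n(t)=|t|/K_n$, and $\fin$,
with $T_n=\{n\}$ and $\varphi_n(T_n)=n+1$.

Let $\pi$ have the value $n$ on $T_n$. Call $q\in I^+$ \emph{regular} if
$\varphi_n(q\cap T_n)\to\infty$ along $n\in\pi[q]$. Regular conditions are dense,
and they remain regular when restricted to infinitely many of their blocks. It
follows that $\pi(G)$ is generic for $\Pw/\fin$, and so is selective. By
Lemma~\ref{coherent} and Fact~\ref{selective}, any $P$-point $H$ with a closed
reading satisfies $f(H)=\pi(G)$ for some finite-to-one $f$.

\begin{lemma}\label{blocks}
Let $I$ be fragmented and let $f$ be finite-to-one. Suppose that a regular $p$
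forces that $\dot H$ is a $P$-point read by $C$, that $\langle E_k\rangle$ is as
in Lemma~\ref{glue}, and that $f(\dot H)=\pi(\dot G)$. Put $S_n=f^{-1}\{n\}$. Then
there is a relation ``$t$ rejects $u$'', for $t\subseteq p\cap T_n$ and
$u\subseteq S_n$, which is hereditary in both arguments and satisfies the
following for all regular $q\subseteq p$ and all $X\subseteq\omega$.
\begin{enumerate}
\item[(i)] If $q\cap T_n$ rejects $X\cap S_n$ for all $n\in\pi[q]$, then
$q\Vdash X\notin\dot H$.
\item[(ii)] If $q\Vdash X\notin\dot H$, then there is a regular $q'\subseteq q$
such that $q'\cap T_n$ rejects $X\cap S_n$ for all $n\in\pi[q']$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for some $k$ there are no $n\ge k$, $t\subseteq p\cap T_n$ and
$u\subseteq S_n$ with
\begin{equation}\label{both}
 \varphi_n(t)\ge k,\qquad(t,u)\in E_k,\qquad(t,S_n\setminus u)\in E_k.
\end{equation}
Otherwise choose examples $n_l,t_l,u_l$ for numbers $k_l$, where $k_l$ exceeds all
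earlier $n_{l'}$ and all elements of the earlier sets
$T_{n_{l'}}\cup S_{n_{l'}}$. Then $q=\bigcup_lt_l$ is a condition below $p$, and
it forces $\bigcup_lS_{n_l}\in\dot H$. By Lemma~\ref{glue}, both
$(q,\bigcup_lu_l)$ and $(q,\bigcup_l(S_{n_l}\setminus u_l))$ are in $C$. So $q$
forces both parts of that set out of $\dot H$, which is impossible.

Fix such a $k$, and say that $t$ rejects $u$ if $(t,u)\in E_k$. For (ii), since
$E_k$ is forced to be large, there are a condition $q''\subseteq q$ and $m$ with
$(q'',X\setminus m)\in E_k$. Take a regular $q'\subseteq q''$ that omits the
finitely many blocks $T_n$ for which $S_n$ meets $m$.

If (i) failed, some regular subset of $q$ would force
$\omega\setminus X\notin\dot H$. By (ii) there would be a regular condition whose
blocks reject both $X\cap S_n$ and $S_n\setminus X$. Almost all of these blocks
would satisfy \eqref{both}.
\end{proof}

\begin{lemma}\label{unique}
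If $G$ is generic for $\Pw/\fin$, then every $P_{\aleph_2}$-point of $V_*[G]$ is
the image of $G$ under an injection defined on a member of $G$.
\end{lemma}

\begin{proof}
By Theorem~\ref{model}, Lemma~\ref{blocks} applies to some $p\in G$. For $n\in p$
let $\mathcal J_n$ be the family of subsets of $S_n$ rejected by $\{n\}$.

For almost all $n\in p$, every $u\subseteq S_n$ or its complement is in
$\mathcal J_n$. Otherwise let $X$ be the union of counterexamples over an infinite
$q\subseteq p$; by (ii), no extension of $q$ decides whether $X\in\dot H$.
Similarly, by (i), for almost all $n\in p$ the set $S_n$ is not the union of three
members of $\mathcal J_n$.

Remove the exceptional $n$ from $p$. Now each $\mathcal J_n$ is a prime ideal on
the finite set $S_n$. So it contains $S_n\setminus\{x(n)\}$ for some $x(n)\in S_n$.
By (i), $p$ forces $x[p]\in\dot H$. Since $f(H)=G$, it follows that $H=x(G)$.
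\end{proof}

The last ingredient is a familiar property of divergent series; compare
\cite{HV}.

\begin{lemma}\label{noselective}
If $G$ is generic for $P_b$, then no finite-to-one image of $U_G$ is selective.
\end{lemma}

\begin{proof}
Let $f$ be finite-to-one and let $a\le^*b$ be divergent. Put
$c_n=\sum_{f(i)=n}a_i$. By scaling $a$ down on each fibre of $f$ we can arrange
that $c_n\to0$, while still $\sum c_n=\infty$. Partition $\omega$ into finite
intervals $J_j$ such that $c_n\le2^{-j}$ for $n\in J_j$ and $j\ge1$. Every selector
$A$ of this partition has $\sum_{n\in A}c_n<\infty$. So $a$ forces that no selector
belongs to $f(U_G)$.
\end{proof}

\begin{proof}[Proof of (c) of the Main Theorem]
Suppose that $\B(\fin)$ embeds somewhere into $\D$. By Fact~\ref{Ppoint}, some
extension by an order $P_b$ contains a selective $P_{\aleph_2}$-point. By
Theorem~\ref{model}, Lemma~\ref{coherent} and Fact~\ref{selective}, it is a
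finite-to-one image of $U_G$. This contradicts Lemma~\ref{noselective}.

Suppose that $\D$ embeds somewhere into $\B(\fin)$. Then some extension by
$\Pw/\fin$ contains a generic filter $G'$ on an order $P_b$. By Fact~\ref{Ppoint}
and Lemma~\ref{unique}, $U_{G'}$ is selective. This again contradicts
Lemma~\ref{noselective}.

Let $e\colon\B(J)\to\B(\fin)$ be a complete homomorphism. By Lemma~\ref{unique},
for densely many $p$ there is an injection $x\colon p\to\omega$ with
\[
 e([Y])\cdot[p]=[x^{-1}[Y]]\qquad\text{for all }Y\subseteq\omega.
\]
For $J=\fin$ this is the assertion about endomorphisms. If $e$ is an isomorphism
and $Y\in J^+$, choose such a $p$ below $e([Y])$. Then $x[p]\subseteq^*Y$, and
every infinite subset of $x[p]$ is in $J^+$. So $J$ is nowhere tall.

Conversely, if $J$ is nowhere tall, then $\B(J)$ is a product of at most $\gc$
copies of $\B(\fin)$. A maximal almost disjoint family of size $\gc$ shows that
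$\B(\fin)\cong\B(\fin)^{\gc}$. Hence $\B(J)\cong\B(\fin)$.
\end{proof}

\section{Distinguishing the algebras; block sums}

It remains to show that $\B(I_K)$ remembers the size of the terms of its series up
to a constant factor. We prove a little more than (d).

\begin{theorem}\label{classify}
The following hold in $V_*$.
\begin{enumerate}
\item[(a)] $\B(I_K)$ and $\B(I_{K'})$ are somewhere isomorphic iff
$\liminf_nd_n(K,K')<\infty$.
\item[(b)] They are isomorphic iff both $d_n(K,K')$ and $d_n(K',K)$ are bounded.
\end{enumerate}
The implications from right to left are theorems of {\rm ZFC}.
\end{theorem}

We write $T'_n$ and $\pi'$ for the blocks and the projection belonging to $K'$. The
idea is that a set of $O(K_n)$ points has only $2^{O(K_n)}$ subsets. These are too
few to decide every partition of a block whose terms are much smaller than
$1/K_n$.

\begin{lemma}\label{entropy}
Let $G\subseteq I_K^+$ and $H\subseteq I_{K'}^+$ be generic over $V_*$, with
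$H\in V_*[G]$. Then $\rho(\pi(G))=\pi'(H)$ for some permutation $\rho$ of $\omega$.
For every such $\rho$ there is a constant $c$ with
\[
 \{n\mid K'_{\rho(n)}\le cK_n\}\in\pi(G).
\]
\end{lemma}

\begin{proof}
By Fact~\ref{Ppoint} and Theorem~\ref{model}, $H$ has a closed reading. So the
selective ultrafilters $\pi(G)$ and $\pi'(H)$ are nearly coherent, and
Fact~\ref{selective} gives $\rho$.

Given $\rho$, apply Lemma~\ref{blocks} with $f=\rho^{-1}\circ\pi'$, so that
$S_n=T'_{\rho(n)}$. Choose its condition $p\in G$ to force also that $\dot H$ is
generic. Below, $n$ ranges over $\pi[p]$, and $t$ over the subsets of
$p\cap T_n$.

\smallskip

\emph{First, there is $L$ with the following property. If $n\ge L$ and
$|t|\ge LK_n$, then there is $u(t)\subseteq S_n$ with $|u(t)|\ge K'_{\rho(n)}$ such
that $t$ rejects no $v\subseteq u(t)$ with $|v|\ge|u(t)|/3$.}

Otherwise a union of counterexamples gives a regular $q\subseteq p$ such that, for
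$n\in\pi[q]$, the set $q\cap T_n$ rejects a subset of relative size at least $1/3$
of every $u\subseteq S_n$ with $|u|\ge K'_{\rho(n)}$. In particular it rejects
$\emptyset$. Put $S=\bigcup_{n\in\pi[q]}S_n$, and let $Y\in I_{K'}^+$.

If $Y\setminus S$ is positive, it is a positive subset of $Y$ that $q$ forces out
of $\dot H$. If not, then $Y\cap S$ is positive. In that case choose such a
rejected subset of $Y\cap S_n$ for each $n\in\pi[q]$ with
$|Y\cap S_n|\ge K'_{\rho(n)}$. The union of these subsets is positive, and $q$
forces it out of $\dot H$ by Lemma~\ref{blocks}(i). So $q$ forces that $\dot H$
misses a dense set, contrary to genericity.

\smallskip

\emph{Second, there is an integer $L'\ge L$ with the following property. If
$n\ge L'$, $|t|\ge L'K_n$ and $v\subseteq S_n$, then some $t'\subseteq t$ with
$|t'|\ge LK_n$ rejects $v$ or $S_n\setminus v$.}

Otherwise choose counterexamples $(t,v)$ in distinct blocks for $L'\to\infty$. The
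union of the sets $t$ is a regular condition $q$. Let $X$ be the union of the sets
$v$. Some regular subset of $q$ forces $X$ or its complement out of $\dot H$. By
Lemma~\ref{blocks}(ii), all blocks of a further regular subset reject the
corresponding sets. Almost all of these blocks have size at least $LK_n$, which
contradicts the choice of the counterexamples.

\smallskip

Now let $n\in\pi[p]$ be large, and fix $t\subseteq p\cap T_n$ of size $L'K_n$.
Choose $v\subseteq S_n$ uniformly at random. Suppose that $t'\subseteq t$ has size
at least $LK_n$. If $t'$ rejects $v$ or $S_n\setminus v$, then one of these two
sets contains less than a third of $u(t')$. By Hoeffding's inequality this has
probability at most
\[
 2\exp(-|u(t')|/18)\le2\exp(-K'_{\rho(n)}/18).
\]
For every $v$ it happens for some $t'$. Therefore
\[
 1\le2^{L'K_n+1}\exp(-K'_{\rho(n)}/18),
\]
and so $K'_{\rho(n)}\le36L'K_n$ for almost all $n\in\pi[p]$.
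\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
Write $B=\B(I_K)$ and $B'=\B(I_{K'})$. Suppose that $B\rest a\cong B'\rest a'$. Let
$G$ be generic below $a$, and let $H$ be the corresponding generic filter on
$I_{K'}^+$. Then $V_*[G]=V_*[H]$. Apply Lemma~\ref{entropy} in both directions,
with $\rho$ and with $\rho^{-1}$. We find that $d_n(K,K')$ is bounded on a member
of $\pi(G)$. This proves necessity in (a).

If $B\cong B'$, we can choose $G$ so that $\pi(G)$ contains any given infinite set.
So $d_n(K,K')$ tends to infinity along no infinite set, that is, it is bounded. By
symmetry we have necessity in (b).

\smallskip

For the converses we work in ZFC. Let $p$ be regular, and suppose that
$d_n(K,K')$ is bounded on an infinite subset of $\pi[p]$. Thinning this set out, we
obtain an infinite $A\subseteq\pi[p]$ and an injection $\rho\colon A\to\omega$ for
which $|\log K_n-\log K'_{\rho(n)}|$ is bounded. For $n\in A$, match a subset of
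$p\cap T_n$ bijectively with a subset of $T'_{\rho(n)}$, both of size
$\min(|p\cap T_n|,|T'_{\rho(n)}|)$. The union of these matchings is an isomorphism
between the restrictions of $I_K$ and $I_{K'}$ to two positive sets. This proves
(a).

Under the hypothesis of (b), it follows that $B$ is a product of at most $\gc$
algebras, each isomorphic to a relative algebra of $B'$. So $B$ is isomorphic to a
relative algebra of $(B')^{\gc}$, and vice versa. By the Cantor--Bernstein theorem
of Sikorski and Tarski, two complete Boolean algebras are isomorphic if each is
isomorphic to a relative algebra of the other. So it remains to see that
$B\cong B^{\gc}$; the same proof applies to $B'$.

Let $p$ be regular. For $n\in\pi[p]$ choose disjoint subsets $t_{n,s}$,
$s\in2^{k_n}$, of $p\cap T_n$, all of the same size. Here $k_n\to\infty$ so slowly
that we can have $|t_{n,s}|/K_n\to\infty$. The positive sets
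$p_x=\bigcup_nt_{n,x\rest k_n}$, $x\in2^\omega$, are pairwise almost disjoint, and
the algebras $B\rest[p_x]$ are pairwise isomorphic. So $a=\sum_x[p_x]$ satisfies
$B\rest a\cong(B\rest a)^{\gc}$. Elements $a$ with this property are thus dense,
and a maximal antichain of them gives $B\cong B^{\gc}$.
\end{proof}

\begin{proof}[Proof of (d) of the Main Theorem]
The criterion is Theorem~\ref{classify}(b). For $x\in[0,1]$ put
\[
 K^x_n=2^{\,n^3+\lfloor xn\rfloor}.
\]
If $x\ne y$, then $d_n(K^x,K^y)\to\infty$. By Theorem~\ref{classify}(a), no two of
the algebras $\B(I_{K^x})$ are somewhere isomorphic.
\end{proof}

\end{document}
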